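\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
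\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\DER}{\mathcal{D}er}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Joint deformations: a direct proof]{Joint Deformations of Manifolds, Coherent Sheaves and Sections: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformations of manifolds; coherent sheaves and sections; differential graded Lie algebras}
\subjclass[2020]{14D15; 17B70; 13D10}

\begin{abstract}
Iacono and Manetti found a DG-Lie algebra controlling the joint deformations of a smooth variety, a coherent sheaf and a section, in characteristic $0$. We give a short proof of their theorem which uses no Deligne groupoids, no descent theorem for them, and no previous result on deformations of pairs (variety, sheaf).
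\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a global section of a coherent sheaf $\sF$ on a smooth variety $X$. When $\sF$ is a line bundle and $\sigma\ne0$, to deform the triple $(X,\sF,\sigma)$ is to deform $X$ along with the divisor of $\sigma$, and the first-order deformations were computed by Welters \cite{Welters}. In general, choose a finite locally free resolution $\epsilon\colon\sE^*\to\sF$ with a section $s\in H^0(X,\sE^0)$ lifting $\sigma$. Let $\sP^*(X,\sE^*)$ be the complex of first-order differential operators on $\sE^*$ with scalar symbol. The mapping cocone $\sC^*$ of
\[ \sP^*(X,\sE^*)\to\sE^*,\qquad u\mapsto u(s),\]
is a sheaf of DG-Lie algebras, and Iacono and Manetti proved the following result \cite[Theorems 4.4 and 5.6]{IM}.

\begin{Theorem*}[Theorem \ref{thm.main}]
The DG-Lie algebra $L$ of derived global sections of $\sC^*$ satisfies $\Def_L\cong\Def_{(X,\sF,\sigma)}$. Up to quasi-isomorphism, $L$ does not depend on $(\sE^*,s)$.
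\end{Theorem*}

Their proof has three stages. On an affine variety, the deformations of the pair $(X,\sF)$ are identified with a Deligne groupoid, by means of \cite{IMpairs}. The section is then added, by a computation of the gauge action and a comparison of automorphism groups. Finally the local results are glued by the theorem of Fiorenza, Iacono and Martinengo \cite{FIM}, a variant of Hinich's descent theorem \cite{Hinich} that allows elements of negative degree. Further descent theorems are proved in \cite{Bandiera,ILM}; they concern only the last stage.

The aim of this paper is to replace the three stages by one lifting argument. Given a deformation of the triple, we lift $\epsilon$ to it over every intersection of open sets of an affine cover. The lifts depend polynomially on a point of the corresponding simplex, and \emph{differentials are ignored}. Such a family $\phi$ of lifts, which we call a frame, exists because $X$ is smooth and $\sE^0$ is locally free. We then solve for $x$ the equations
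\[ \phi(\de+x)=\de\phi,\qquad (\de+x)^2=0. \]
Composition with $\epsilon$ maps $L$ onto a complex of derivations, with acyclic kernel. Order by order, surjectivity solves the first equation and acyclicity solves the second. The same two facts, one degree lower, show that $(x,\phi)$ is unique up to gauge. The deformation is recovered as the cohomology of $\de+x$ in degree $0$. We never need to decide when two gauge transformations induce the same isomorphism, and no cocycle condition up to homotopy occurs.

Several ingredients come from earlier work. The closest in method are the papers of Chan, Leung and Ma \cite{CLM} and Felten \cite{Felten} on logarithmic deformations. There, Thom--Whitney resolutions are identified after forgetting the differential, and a deformation is recovered by taking cohomology. See also \cite[Section 4.4]{CCT} for sheaves of algebras and \cite{CM} for smoothings of complexes of vector bundles. In \cite{Felten} deformations are locally unique, so the comparison maps are isomorphisms. This fails for coherent sheaves, and the point of our proof is that non-invertible frames work equally well. For a sheaf on a fixed scheme, Meazzini \cite{Meazzini} also avoids descent, using a different DG-Lie algebra and a model category of modules. The lifting of resolutions along flat deformations is classical \cite{Artin}. We take from \cite[Section 2]{IMpairs} the use of square-zero extensions, and from \cite[Section 2]{IM} the variable $\tau$ that records the section.

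\begin{Notation}
The base field $\K$ has characteristic $0$, and $\otimes$ means $\otimes_\K$. An object $A$ of $\Art_\K$ is a local Artin $\K$-algebra with maximal ideal $\m_A$ and $A/\m_A=\K$. Varieties are integral, separated and of finite type over $\K$. Algebras other than Lie algebras are unital and graded commutative, and the Koszul sign rule is in force.
\end{Notation}

\section{A short review of deformation functors and totalization}

We state here the textbook results used in the proof.

Let $(L,\dd)$ be a DG-Lie algebra and $A\in\Art_\K$. The curvature $c(x)=\dd x+\frac12[x,x]$ of an element $x\in L^1\otimes\m_A$ satisfies the Bianchi identity $\dd c(x)+[x,c(x)]=0$. We write $\MC_L(A)$ for the set of Maurer--Cartan elements, defined by $c(x)=0$, and $\Def_L(A)$ for its quotient by the gauge action of $\exp(L^0\otimes\m_A)$. If $L\otimes\m_A$ acts $A$-bilinearly on a complex with differential $\de$, so that $\dd$ corresponds to $[\de,-]$, then as operators
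\begin{equation}\label{eq.operators}
(\de+x)^2=c(x),\qquad \de+e^a*x=e^a(\de+x)e^{-a}.
\end{equation}
If $J\subseteq\m_A$ is an ideal with $J\m_A=0$, then
\begin{equation}\label{eq.small}
c(x+y)=c(x)+\dd y,\qquad e^a*x=x-\dd a\qquad\text{for }y\in L^1\otimes J,\ a\in L^0\otimes J.
\end{equation}

\begin{Theorem}[{\cite[Chapter 6]{LMDT}}]\label{thm.basic}
The functor $\Def_L$ has tangent space $H^1(L)$ and a complete obstruction theory with values in $H^2(L)$. A quasi-isomorphism of DG-Lie algebras $L\to M$ induces an isomorphism $\Def_L\cong\Def_M$.
\end{Theorem}

Let $\Omega_n$ be the DG-algebra of polynomial differential forms on the $n$-simplex, and let $\delta_k^*\colon\Omega_n\to\Omega_{n-1}$, $0\le k\le n$, be the restrictions to the facets.

\begin{Lemma}[{\cite[Section 10]{FHT}}]\label{lem.forms}
The inclusion $\K\to\Omega_n$ is a quasi-isomorphism. Polynomial forms on the facets that agree on the faces of codimension two are the restrictions of a polynomial form on the simplex.
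\end{Lemma}

Let $\sU=\{U_i\}$ be an affine open cover of a variety $X$. For a tuple $I=(i_0,\dots,i_n)$, with repetitions allowed, put $U_I=U_{i_0}\cap\dots\cap U_{i_n}$ and let $I^k$ be the tuple with the entry $i_k$ omitted. The Thom--Whitney totalization $\Tot(\sU,\sG^*)$ of a bounded complex of coherent sheaves is the subcomplex of $\prod_n\bigl(\Omega_n\otimes\prod_{i_0,\dots,i_n}\sG^*(U_I)\bigr)$ formed by the elements whose components $x_I\in\Omega_n\otimes\sG^*(U_I)$ satisfy
\[ \delta_k^*x_I=x_{I^k}|_{U_I}\qquad\text{for all $I$ and $k$}.\]
We call such a family \emph{compatible}. For finite $\sU$, the totalization is simply the complex of all compatible families. It is a DG-Lie algebra when $\sG^*$ is a sheaf of DG-Lie algebras.

\begin{Theorem}[{\cite{Navarro}, \cite[Chapter 7]{LMDT}}]\label{thm.tot}
The functor $\Tot(\sU,-)$ is exact on bounded complexes of coherent sheaves. Integration over simplices gives isomorphisms $H^i(\Tot(\sU,\sG^*))\cong\mathbb{H}^i(X,\sG^*)$, natural in $\sG^*$ and compatible with passage to a subcover.
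\end{Theorem}

In particular, passage to a subcover is a quasi-isomorphism. Any two covers are subcovers of their union, so the homotopy type of the totalization does not depend on $\sU$.

\section{Derivations of triples on smooth varieties}

We regard a ring, a module and an element as a single algebra, so that they can be deformed together.

\begin{Definition}\label{def.triple}
A \emph{DG-triple} $T=(\sO_T,\sM_T,m_T)$ over a DG-algebra $\Lambda$ consists of a sheaf $\sO_T$ of DG-algebras over $\Lambda$, a sheaf $\sM_T$ of DG-modules over $\sO_T$, and a closed global section $m_T$ of $\sM_T^0$. We identify $T$ with the sheaf of DG-algebras
\[ \sO_T\oplus\sM_T\oplus\sO_T\tau,\qquad \deg\tau=-1,\qquad\de\tau=m_T,\]
in which $\sM_T\oplus\sO_T\tau$ is an ideal of square zero.

A \emph{graded morphism} $f\colon T\to T'$ is a morphism of sheaves of graded $\Lambda$-algebras with
\[ f(\sO_T)\subseteq\sO_{T'},\qquad f(\sM_T)\subseteq\sM_{T'},\qquad f(\tau)\in\tau+\sM_{T'}.\]
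It is a \emph{morphism} if it also commutes with the differentials. An \emph{$f$-derivation} is a homogeneous $\K$-linear map of sheaves $v\colon T\to T'$ that vanishes on $\Lambda$ and satisfies
\begin{gather*}
v(ab)=v(a)f(b)+(-1)^{|v||a|}f(a)v(b),\\
v(\sO_T)\subseteq\sO_{T'},\qquad v(\sM_T)\subseteq\sM_{T'},\qquad v(\tau)\in\sM_{T'}.
\end{gather*}
\end{Definition}

If $\sM_{T'}^{-1}=0$, a graded morphism must fix $\tau$. Call $T$ \emph{ordinary} if $\sO_T$ and $\sM_T$ are concentrated in degree $0$. A morphism of ordinary triples is thus a map of algebras together with a semilinear map of modules preserving the section. Every DG-triple gives an ordinary triple
\[ H(T)=\bigl(\sH^0(\sO_T),\sH^0(\sM_T),[m_T]\bigr).\]
This is functorial, because a morphism satisfies $f(m_T)-m_{T'}=\de(f(\tau)-\tau)$.

From now on $X$ is a smooth variety, $\sF$ is coherent and $\sigma\in H^0(X,\sF)$. A \emph{resolution} of $(\sF,\sigma)$ is a finite locally free resolution $\epsilon\colon\sE^*\to\sF$, in degrees $\le0$, with a section $s\in H^0(X,\sE^0)$ such that $\epsilon(s)=\sigma$. Resolutions exist, since $X$ is regular and every coherent sheaf on it is a quotient of a locally free sheaf of finite rank \cite[Exercise III.6.8]{Hartshorne}; to lift $\sigma$, add a summand $\sO_X$ when choosing $\sE^0$. Consider the DG-triples over $\K$
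\[ \sR=(\sO_X,\sE^*,s),\qquad \sB=(\sO_X,\sF,\sigma).\]

Any map $f\colon\sE^*\to\sG^*$ of bounded complexes of coherent sheaves extends to a morphism $f\colon\sR\to(\sO_X,\sG^*,f(s))$ fixing $\sO_X$ and $\tau$. The $f$-derivations form a complex of $\sO_X$-modules $\DER^*(f)$, with differential $v\mapsto\de v-(-1)^{|v|}v\de$. Write $\sE^*_s=\sE^*\oplus\sO_X\tau\subset\sR$; this is a bounded complex of locally free sheaves. Restriction of derivations to $\sO_X$ gives an exact sequence of complexes
\begin{equation}\label{eq.anchor}
0\to\HOM^*_{\sO_X}(\sE^*_s,\sG^*)\to\DER^*(f)\to\Theta_X\to0.
\end{equation}
Indeed, an $f$-derivation vanishing on $\sO_X$ is just an $\sO_X$-linear map $\sE^*_s\to\sG^*$. If $\{e_j\}$ consists of $\tau$ and local bases of the sheaves $\sE^i$, a local vector field $h$ extends by $\sum a_je_j\mapsto\sum h(a_j)f(e_j)$. In particular $\DER^*(f)$ is a bounded complex of coherent sheaves.

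Put $\sC^*=\sC^*(X,\sE^*,s)=\DER^*(\id_\sR)$, with the commutator bracket. This is the sheaf of DG-Lie algebras of \cite{IM}. In fact, restriction to $\sE^*$ and evaluation at $\tau$ identify $\sC^i$ with $\sP^i(X,\sE^*)\oplus\sE^{i-1}$, and the operations become
\[ [(u,p),(v,q)]=\bigl([u,v],u(q)-(-1)^{|u||v|}v(p)\bigr),\qquad
\dd(u,p)=\bigl([\de,u],\de p-(-1)^{|u|}u(s)\bigr).\]
(We regard the symbol as part of an operator, which matters only if $\sE^*=0$.)

\begin{Lemma}\label{lem.key}
If $f\colon\sE^*\to\sG^*$ is a surjective quasi-isomorphism, then the map $f_*\colon\sC^*\to\DER^*(f)$, $u\mapsto fu$, is surjective with acyclic kernel.
\end{Lemma}

\begin{proof}
By \eqref{eq.anchor}, $f_*$ has the same kernel and cokernel as $\HOM^*_{\sO_X}(\sE_s^*,\sE^*)\to\HOM^*_{\sO_X}(\sE_s^*,\sG^*)$. Since $\sE_s^*$ is bounded and locally free, this map is surjective and its kernel $\HOM^*_{\sO_X}(\sE_s^*,\ker f)$ is acyclic.
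\end{proof}

The same lemma gives the independence of the resolution. The argument is a dual form of the one in \cite[Section 4]{IM}; compare also \cite[Section 8]{HinichHA}.

\begin{Proposition}\label{prop.independence}
The sheaves $\sC^*$ attached to any two resolutions of $(\sF,\sigma)$ are joined by a zig-zag of $\sO_X$-linear quasi-isomorphisms of bounded coherent sheaves of DG-Lie algebras.
\end{Proposition}

\begin{proof}
Let $(\sE_1^*,s_1)$ and $(\sE_2^*,s_2)$ be the resolutions. We first construct a third one that surjects onto both. The complex $\sG^*=\sE_1^*\times_\sF\sE_2^*$ is a coherent resolution of $\sF$ surjecting onto both factors. Choose a locally free $\sE^0$ surjecting onto $\sG^0$, with a section $s$ lifting $(s_1,s_2)$, and put $\sZ^0=\ker(\sE^0\to\sF)$. For $k=-1,-2,\dots$ choose a locally free $\sE^k$ surjecting onto $\sG^k\times_{\sG^{k+1}}\sZ^{k+1}$, and put $\sZ^k=\ker(\sE^k\to\sZ^{k+1})$. Inductively, $\sZ^{k+1}$ maps onto $\de\sG^k$, and so $\sE^k$ maps onto both $\sG^k$ and $\sZ^{k+1}$. For $k\ll0$ we have $\sG^k=0$ and $\sZ^{k+1}$ is locally free, and we stop with $\sE^k=\sZ^{k+1}$.

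It is now enough to treat a surjective map of resolutions $f\colon(\sE^*,s)\to(\sE_1^*,s_1)$. Put $\sC_1^*=\sC^*(X,\sE_1^*,s_1)$. The sheaf of DG-Lie algebras $\{(u,u_1)\in\sC^*\times\sC_1^*\mid fu=u_1f\}$ is the fibre product of
\[ \sC^*\xrightarrow{\ f_*\ }\DER^*(f)\xleftarrow{\ f^*\ }\sC_1^*.\]
By Lemma \ref{lem.key}, both $f_*$ and the projection onto $\sC_1^*$ are surjective with acyclic kernel. The map $f^*$ is a quasi-isomorphism by \eqref{eq.anchor}, since $\sE_s^*\to(\sE_1^*)_{s_1}$ is locally a homotopy equivalence. Hence the projection to $\sC^*$ is a quasi-isomorphism too.
\end{proof}

\section{Deformations of triples via frames}

\begin{Definition}
A \emph{deformation} of $(X,\sF,\sigma)$ over $A\in\Art_\K$ is an ordinary triple $D=(\sO_A,\sF_A,\sigma_A)$ over $A$ on the space $X$, with $\sO_A$ and $\sF_A$ flat over $A$ and $\sF_A$ coherent, together with an isomorphism $D\otimes_A\K\cong\sB$. A morphism of deformations is a morphism of triples over $A$ that reduces to the identity of $\sB$. The set of isomorphism classes is denoted by $\Def_{(X,\sF,\sigma)}(A)$.
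\end{Definition}

By flatness and the nilpotency of $\m_A$, every morphism of deformations is an isomorphism.

\subsection*{The affine case}
Let $U\subseteq X$ be open and affine, and let $n\ge0$. The DG-Lie algebra $\Omega_n\otimes\sC^*(U)\otimes\m_A$ acts by derivations on $\Omega_n\otimes\sR|_U\otimes A$, which is a DG-triple over $\Omega_n\otimes A$. We keep the symbol $\de$ for the total differential of such tensor products, de Rham part included.

By \eqref{eq.operators}, a Maurer--Cartan element $x$ defines a new DG-triple over $\Omega_n\otimes A$,
\[ \sR_x=(\Omega_n\otimes\sR|_U\otimes A,\ \de+x),\]
whose section is $s+x(\tau)$. Put $D_x=H(\sR_x)$. Reduction modulo $\m_A$ followed by $\epsilon$ gives a map $D_x\to H(\Omega_n\otimes\sB|_U)=\sB|_U$.

\begin{Lemma}\label{lem.local}
The triple $D_x$ is a deformation of $(U,\sF|_U,\sigma|_U)$. There is exactly one morphism $p_x\colon\sR_x\to\Omega_n\otimes D_x$ over $\Omega_n\otimes A$ with $H(p_x)=\id$, and it reduces to $\id\otimes\epsilon$ modulo $\m_A$.
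\end{Lemma}

\begin{proof}
By \eqref{eq.operators}, a gauge transformation is an isomorphism $e^a\colon\sR_x\to\sR_{e^a*x}$ over $\Omega_n\otimes A$ that reduces to the identity. So the statement depends only on the gauge class of $x$. Since $\sC^*(U)\to\Omega_n\otimes\sC^*(U)$ is a quasi-isomorphism, Theorem \ref{thm.basic} allows us to assume that $x\in\sC^1(U)\otimes\m_A$. Then $x$ vanishes on $\sO_U$ for degree reasons, and $\sR_x=\Omega_n\otimes T$, where
\[ T=(\sO_U\otimes A,\ \sM,\ s+x(\tau)),\qquad \sM=(\sE^*|_U\otimes A,\ \de+x).\]
By Lemma \ref{lem.forms}, $D_x=H(T)$.

The sheaf $\sF_A=\sH^0(\sM)$ is the cokernel of $\sM^{-1}\to\sM^0$, so it is coherent and reduces to $\sF|_U$. The complex $\sM\otimes_AV$ is exact in negative degrees for $V=\K$, and hence for every finitely generated $A$-module $V$, by induction on the length. Thus $\sM$ is an $A$-flat resolution of $\sF_A$ and $\operatorname{Tor}_1^A(\sF_A,V)=0$ for all such $V$. So $\sF_A$ is flat, and $D_x$ is a deformation.

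A morphism $\sR_x\to\Omega_n\otimes D_x$ over $\Omega_n\otimes A$ is the same as a morphism $p\colon T\to\Omega_n\otimes D_x$ over $A$. The algebra and the module of $T$ lie in degrees $\le0$, and those of $\Omega_n\otimes D_x$ lie in degrees $\ge0$. Therefore $p$ fixes $\tau$ and factors as
\[ T\longrightarrow H(T)\xrightarrow{\ H(p)\ }D_x\subseteq\Omega_n\otimes D_x,\]
where the first arrow is the projection. Hence $p_x$ exists and is unique: it is the $\Omega_n$-linear extension of this projection, which reduces to $\epsilon$.
\end{proof}

\subsection*{The global case}
Fix a finite affine open cover $\sU$ of $X$, and put $L=\Tot(\sU,\sC^*)$ and $N=\Tot(\sU,\DER^*(\epsilon))$. Lemma \ref{lem.key} and Theorem \ref{thm.tot} give an exact sequence of complexes
\begin{equation}\label{eq.key}
0\to K\to L\xrightarrow{\ \epsilon_*\ }N\to0,\qquad\text{with $K$ acyclic.}
\end{equation}

\begin{Definition}
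Let $D$ be a deformation of $(X,\sF,\sigma)$ over $A$. A \emph{frame} of $D$ is a family $\phi$ of graded morphisms over $\Omega_n\otimes A$,
\[ \phi_I\colon\ \Omega_n\otimes\sR|_{U_I}\otimes A\to\Omega_n\otimes D|_{U_I},\qquad I=(i_0,\dots,i_n),\quad n\ge0,\]
that reduce to $\id\otimes\epsilon$ modulo $\m_A$ and are compatible: $\delta_k^*\phi_I=\phi_{I^k}|_{U_I}$. Here $\delta_k^*\phi_I$ is the base change of $\phi_I$ along $\delta_k^*\colon\Omega_n\to\Omega_{n-1}$.

A \emph{presentation} of $D$ is a pair $(x,\phi)$, where $x\in\MC_L(A)$ and $\phi$ is a frame such that $\phi_I(\de+x_I)=\de\phi_I$ for every $I$. We then say that $x$ \emph{presents} $D$.
\end{Definition}

We omit $I$ in formulas that hold for all $I$. By \eqref{eq.operators}, the group $\exp(L^0\otimes\m_A)$ acts on the presentations of $D$ by
\begin{equation}\label{eq.action}
e^a\cdot(x,\phi)=(e^a*x,\ \phi e^{-a}).
\end{equation}

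\begin{Lemma}\label{lem.glue}
Every $x\in\MC_L(A)$ presents a deformation, which is unique up to isomorphism.
\end{Lemma}

\begin{proof}
Lemma \ref{lem.local} gives a deformation $D_I=D_{x_I}$ on every $U_I$. For a face $I'$ of $I$, restriction of forms is a morphism $\sR_{x_I}\to\sR_{x_{I'}}|_{U_I}$ over $A$. It induces a morphism of deformations $D_I\to D_{I'}|_{U_I}$, which is therefore invertible. These face isomorphisms are transitive.

Let $g_{ij}$ be the composite $D_j\xleftarrow{\sim}D_{ij}\xrightarrow{\sim}D_i$ on $U_{ij}$. By transitivity, for every $I$ and $a<b$ the map $D_I\to D_{i_a}$ equals the map $D_I\to D_{i_b}$ followed by $g_{i_ai_b}$. For $I=(i,j,k)$ this gives $g_{ij}g_{jk}=g_{ik}$, so the $D_i$ glue to a deformation $D$. For general $I$ it shows that all the vertices give the same identification $D_I=D|_{U_I}$. The face isomorphisms then become identities.

Put $\phi_I=p_{x_I}$. Both $\delta_k^*\phi_I$ and $\phi_{I^k}|_{U_I}$ are morphisms $\sR_{\delta_k^*x_I}\to\Omega_{n-1}\otimes D|_{U_I}$ inducing the identity on $H$. They coincide by Lemma \ref{lem.local}, so $(x,\phi)$ is a presentation of $D$.

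If $(x,\phi')$ is a presentation of $D'$, the morphisms of deformations $H(\phi'_I)\colon D_I\to D'|_{U_I}$ commute with the face isomorphisms. Hence they glue to an isomorphism $D\to D'$.
\end{proof}

\begin{Lemma}\label{lem.frame}
Every deformation $D=(\sO_A,\sF_A,\sigma_A)$ has a frame.
\end{Lemma}

\begin{proof}
We construct $\phi_I$ by induction on $n$. Put $U=U_I$ and $P=\Omega_n^0$. For degree reasons $\phi_I$ must fix $\tau$ and vanish on $\sE^{<0}$. So it amounts to a $\K$-algebra map and a $\theta$-semilinear map
\[ \theta\colon\sO_X(U)\to P\otimes\sO_A(U),\qquad q\colon\sE^0(U)\to P\otimes\sF_A(U),\]
reducing to $1\otimes\id$ and $1\otimes\epsilon$. These extend uniquely to maps of sheaves: on a principal open set $U_g$, the element $\theta(g)$ is invertible modulo nilpotents, hence invertible.

Let $\overline P$ be the algebra of families of polynomial functions on the facets of the $n$-simplex that agree in codimension two, with $\overline P=0$ for $n=0$. By Lemma \ref{lem.forms}, $P\to\overline P$ is surjective. Let $S_A\to S$ denote either $\sO_A(U)\to\sO_X(U)$ or $\sF_A(U)\to\sF(U)$; both are surjective, as $U$ is affine. Then
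\begin{equation}\label{eq.boundary}
P\otimes S_A\longrightarrow(\overline P\otimes S_A)\times_{\overline P\otimes S}(P\otimes S)
\end{equation}
is surjective, with kernel contained in $P\otimes\m_AS_A$.

By the inductive hypothesis the maps $\phi_{I^k}|_U$ agree in codimension two. Together with the required reductions, they prescribe the composites of $\theta$ and $q$ with \eqref{eq.boundary}, and any lifts of these composites will do. The lift $\theta$ exists because $\sO_X(U)$ is a smooth $\K$-algebra and the kernel is nilpotent. Through $\theta$, the map \eqref{eq.boundary} for $\sF_A$ becomes a surjection of $\sO_X(U)$-modules, and $q$ exists because $\sE^0(U)$ is projective.
\end{proof}

\begin{Lemma}\label{lem.lift}
Let $D$ be a deformation over $A$.
\begin{enumerate}
\item Every frame $\phi$ of $D$ belongs to a presentation $(x,\phi)$.
\item The action \eqref{eq.action} on the presentations of $D$ is transitive.
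\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on the length of $A$, the case $A=\K$ being trivial. Choose an ideal $0\ne J\subseteq\m_A$ with $J\m_A=0$. For any frame $\phi$ we have the following identification.
\begin{itemize}
\item[$(*)$] Compatible families of $\phi_I$-derivations of degree $j$ that vanish modulo $J$ are the same as elements of $N^j\otimes J$. For $y\in L^j\otimes J$, the family $\phi y$ corresponds to $\epsilon_*y$.
\end{itemize}
Indeed, $JD=\sB\otimes J$ by flatness, and $\m_A$ annihilates it. So such a derivation is the $\Omega_n\otimes A$-linear extension of a derivation $\sR|_{U_I}\to\Omega_n\otimes\sB|_{U_I}\otimes J$ along $\epsilon$. Its coefficients in a homogeneous basis of $\Omega_n\otimes J$ are $\epsilon$-derivations. Only finitely many are nonzero, since the algebra $\sR(U_I)$ is finitely generated. This proves $(*)$.

(1) By induction there is $x\in L^1\otimes\m_A$ such that $(x,\phi)$ is a presentation modulo $J$. The defect $\de\phi-\phi(\de+x)$ satisfies the Leibniz rule along $\phi$, vanishes on $\Omega_n\otimes A$, respects the algebra and module summands, and sends $\tau$ to $\sigma_A-\phi(s+x(\tau))$. So it is a compatible family of $\phi_I$-derivations, and it vanishes modulo $J$. By $(*)$ and the surjectivity of $\epsilon_*$, it equals $\phi y$ for some $y\in L^1\otimes J$. Replacing $x$ by $x+y$, we obtain
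\[ \phi(\de+x)=\de\phi.\]
The curvature $c(x)$ still lies in $L^2\otimes J$, and
\[ \epsilon_*c(x)=\phi(\de+x)^2=\de^2\phi=0,\qquad \dd c(x)=-[x,c(x)]=0.\]
By \eqref{eq.key}, $c(x)=\dd z$ for some $z\in K^1\otimes J$. Then $c(x-z)=0$ by \eqref{eq.small}, and $\phi z=0$. So $(x-z,\phi)$ is a presentation.

(2) Let $(x,\phi)$ and $(x',\phi')$ be presentations. Gauge transformations lift from $A/J$ to $A$, so by induction we may assume that the two agree modulo $J$. As $J^2=0$, the difference $\phi-\phi'$ is a compatible family of $\phi_I$-derivations. By $(*)$ and the surjectivity of $\epsilon_*$, it equals $\phi a$ for some $a\in L^0\otimes J$; that is, $\phi'=\phi e^{-a}$. Acting by $e^a$, we may assume that $\phi=\phi'$. The difference $x-x'$ still lies in $L^1\otimes J$, and
\[ \epsilon_*(x-x')=\phi(\de+x)-\phi(\de+x')=0,\qquad \dd(x-x')=c(x)-c(x')=0.\]
By \eqref{eq.key}, $x-x'=\dd b$ for some $b\in K^0\otimes J$. Then $e^b\cdot(x,\phi)=(x-\dd b,\ \phi-\phi b)=(x',\phi)$.
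\end{proof}

\begin{Theorem}[Iacono--Manetti]\label{thm.main}
Let $\sF$ be a coherent sheaf on a smooth variety $X$ over $\K$, and let $\sigma\in H^0(X,\sF)$. For any resolution $(\sE^*,s)$ of $(\sF,\sigma)$ and any affine open cover $\sU$ of $X$, put $L=\Tot(\sU,\sC^*(X,\sE^*,s))$. Then there is an isomorphism of functors
\[ \Def_L\cong\Def_{(X,\sF,\sigma)}.\]
The tangent space of $\Def_{(X,\sF,\sigma)}$ is $\mathbb{H}^1(X,\sC^*)$, and $\mathbb{H}^2(X,\sC^*)$ is an obstruction space. The homotopy type of the DG-Lie algebra $L$ does not depend on $\sE^*$, $s$ or $\sU$.
\end{Theorem}

\begin{proof}
By Theorems \ref{thm.basic} and \ref{thm.tot} we may replace $\sU$ by a finite subcover. By Lemmas \ref{lem.frame} and \ref{lem.lift}, the elements presenting a given deformation form exactly one gauge class. Isomorphic deformations give the same class, since frames can be composed with isomorphisms. This defines a map $\Def_{(X,\sF,\sigma)}(A)\to\Def_L(A)$, which is bijective by Lemma \ref{lem.glue}. It is natural in $A$, because the base change of a presentation along a map $A\to A'$ is a presentation.

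The tangent and obstruction spaces are given by Theorems \ref{thm.basic} and \ref{thm.tot}. The last assertion follows from Proposition \ref{prop.independence} and Theorem \ref{thm.tot}.
\end{proof}

\section{Application to pairs (manifold, divisor)}

Let $Z\subset X$ be the zero scheme of a nonzero section $\sigma$ of a line bundle $\sL$. The pair $(\sL,\sigma)$ is its own resolution, and $\sC^*$ is the complex $\sP(X,\sL)\to\sL$ in degrees $0$ and $1$. We recover the application made in \cite[Section 6]{IM}.

\begin{Corollary}
The functor of deformations of the pair $(X,Z)$ is isomorphic to $\Def_{\Tot(\sU,\sC^*)}$.
\end{Corollary}

\begin{proof}
In a deformation of $X$, the flat liftings $Z_A$ of $Z$ are exactly the subschemes defined locally by a lifting of an equation of $Z$ \cite{Artin}. The zero scheme of $\sigma_A$ is therefore such a lifting, and it determines $(\sL_A,\sigma_A)$ as $\sO(Z_A)$ with its canonical section. Hence $\Def_{(X,Z)}\cong\Def_{(X,\sL,\sigma)}$, and Theorem \ref{thm.main} applies.
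\end{proof}

\begin{Remark}
In this case, and whenever $\sE^*=\sF$ is locally free, $K=0$ and frames are invertible. The Maurer--Cartan element of a framed deformation is then given by the closed formula $x=\phi^{-1}\de\phi-\de$.
\end{Remark}

\end{document}
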